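\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\C{\mathbb{C}}\def\F{\mathbb{F}}\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}\def\h{\mathfrak{h}}\def\mm{\mathfrak{m}}
\def\l{\lambda}\def\m{\mu}\def\p{\partial}
\def\A{\mathcal{A}}\def\B{\mathcal{B}}\def\D{\mathcal{D}}
\def\M{\mathcal{M}}\def\W{\mathcal{W}}\def\HH{\mathcal{H}}
\def\gr{{\rm gr\,}}\def\grr{{\rm gr}'\,}\def\Cur{{\rm Cur\,}}
\def\ad{{\rm ad\,}}\def\tr{{\rm tr\,}}
\def\la{\langle}\def\ra{\rangle}\def\one{\mathbf{1}}
\def\hgc{\widehat{gc}}
\def\pf{\noindent{\it Proof.~}~}
\def\qed{\hfill$\Box$\medskip}
\def\sect#1{\refstepcounter{section}\bigskip
\centerline{\bf\S\thesection. \ #1}\nopagebreak\medskip}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{lemm}[theo]{Lemma}
\begin{document}

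\begin{center}
{\large\bf Filtered deformations of the graded algebras associated with\\
the general Lie conformal algebras $gc_N$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\bf Abstract.} Su and Yue showed that $gc_1$ is the only nontrivial filtered deformation of its associated graded conformal algebra, and left the case of $gc_N$ open. We settle it for all $N\ge2$. For the filtration which they proposed there are uncountably many deformations. We prove that each of them is $gc_N$, or an extension of $gc_N$ by one outer conformal derivation, or has an ideal which is a central extension of $\Cur sl_N[x]$. In particular $gc_N$ is the only simple one. For a second filtration, which reduces to theirs when $N=1$, we prove that $gc_N$ is the only nontrivial deformation. In both cases $gc_N$ is the only deformation which embeds into a general Lie conformal algebra. Analogous results are obtained for $oc_N$ and $spc_N$ with $N\ge5$.

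\smallskip
\noindent{\bf Key words:} Lie conformal algebras, filtered deformations, general conformal algebras, root graded Lie algebras

\noindent{\it Mathematics Subject Classification (2020):} 17B65, 17B68, 17B69, 17B70.
}

\sect{Introduction}

Lie conformal algebras were introduced by Kac \cite{K} to axiomatize the singular part of the operator product expansion. Those of finite rank have a well developed structure theory, representation theory and cohomology theory \cite{DK,CK,BKV}. In infinite rank the basic examples are the general Lie conformal algebra $gc_N$ and its orthogonal and symplectic subalgebras $oc_N$ and $spc_N$, studied for instance in \cite{BKL,DSK,S}. Finitely generated simple associative conformal algebras of linear growth were classified by Retakh \cite{R} in the unital case and by Kolesnikov \cite{Ko} in general. No such classification is available in the Lie case.

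A natural step in this direction is to ask how far the known examples are determined by their associated graded algebras. Su and Yue \cite{SY} proved that a filtered Lie conformal algebra with associated graded algebra $\gr gc_1$ is isomorphic to $gc_1$ or to $\gr gc_1$. They also proved that $\gr gc_1$ has no nontrivial finite module. They observed that the filtration behaves differently for $N>1$, and left this case for future work. Their later paper \cite{SY2} classifies certain simple graded algebras with components of rank one. We know of no treatment of the case $N>1$.

We consider two filtrations of $gc_N=gl_N\otimes\C[\p,x]$. The {\it standard} one, proposed in \cite[Remark 2.3(2)]{SY}, is by the degree in $x$. Its associated graded algebra is $\gr gc_N=\Cur gl_N[x]$. In the {\it refined} one, $x^nX$ has degree $n$ if $X$ is traceless, and degree $n-1$ if $X$ is scalar. We denote its associated graded algebra by $\grr gc_N$. For $N=1$ the refined filtration is the one used in the main theorem of \cite{SY}. Let $\hgc_N=gc_N\oplus\C\,\p^{-1}I$ be the algebra described in Remark \ref{exam}(1). Our main result is the following.

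\begin{theo}\label{main}{\bf(Main Theorem)} Let $N\ge2$, and let $G$ be a filtered Lie conformal algebra.
\begin{enumerate}
\item[\rm(1)] If $\gr G\cong\gr gc_N$, then $G\cong gc_N$, or $G\cong\hgc_N$, or $G$ has an ideal which is a central extension of $\Cur sl_N[x]$. In particular, $G$ is simple if and only if $G\cong gc_N$.
\item[\rm(2)] If $\gr G\cong\grr gc_N$, then $G\cong gc_N$ or $G\cong\grr gc_N$.
\item[\rm(3)] In both situations, $G$ embeds into some $gc_r$ only if $G\cong gc_N$. Moreover, $\grr gc_N$ has no nontrivial finite module.
\end{enumerate}
\end{theo}

Thus the dichotomy of \cite{SY} holds for every $N$ if one uses the refined filtration. For the standard filtration it is false. All three alternatives in (1) occur, and the third contains uncountably many isomorphism classes (Remark \ref{exam}).

The two filtrations restrict to $oc_N$ and $spc_N$. In these cases $sl_N[x]$ is replaced by the twisted current algebra $\mm$ of \eqref{mm}.

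\begin{theo}\label{osp} Let $L=oc_N$ or $spc_N$, with $N\ge5$, and let $G$ be a filtered Lie conformal algebra.
\begin{enumerate}
\item[\rm(1)] If $\gr G\cong\gr L$, then $G\cong L$, or $G$ has an ideal which is a central extension of $\Cur\mm$.
\item[\rm(2)] If $\gr G\cong\grr L$, then $G\cong L$ or $G\cong\grr L$.
\item[\rm(3)] In both situations, $G$ embeds into some $gc_r$ only if $G\cong L$.
\end{enumerate}
\end{theo}

We do not settle the orthogonal and symplectic cases with $N\le4$. Some restriction on $N$ is necessary, by Remark \ref{small}.

Both theorems rest on Theorem \ref{core}, which allows any simple Lie algebra in place of $sl_N$ and an essentially arbitrary complement to the current algebra. In place of the cohomological computations of \cite{SY}, we decompose $G$ under a finite-dimensional simple Lie algebra and determine the resulting coordinate algebra. This is the standard method for root graded Lie algebras \cite{T,BM,BZ,AF,ABG}, and its $sl_2$ version was used for conformal algebras by Zelmanov \cite{Z}. Lemmas \ref{dec}--\ref{ident} adapt the method to our setting. The associative case of Lemma \ref{coord} is an instance of Retakh's description of unital conformal algebras \cite{R}. We include proofs of all these lemmas.

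Parts (1) and (2) of the two theorems are proved in Section 4, and part (3) in Section 5.

\sect{The general Lie conformal algebra $gc_N$}

We work over $\C$ and refer to \cite{K} for the axioms of conformal algebras. For a Lie algebra $\h$, the current algebra $\Cur\h$ is $\C[\p]\otimes\h$ with $[a_\l b]=[a,b]$ for $a,b\in\h$.

\begin{defi}\rm
A {\it filtration} of a Lie conformal algebra $G$ is an increasing chain of $\C[\p]$-submodules $G^{(n)}$, $n\in\Z$, with union $G$, such that $G^{(n)}=0$ for $n\ll0$ and $[{G^{(m)}}_\l G^{(n)}]\subset G^{(m+n)}[\l]$. We put $\gr G=\bigoplus_nG^{(n)}/G^{(n-1)}$. Isomorphisms between associated graded algebras are required to preserve degrees.
\end{defi}

It is convenient to compute in annihilation algebras. Let $R$ be a free $\C[\p]$-module with a $\l$-product. Its {\it annihilation algebra} $\mathcal R$ has a basis of {\it modes} $a_n$, where $n\ge0$ and $a$ runs over a $\C[\p]$-basis of $R$. Put $a(\l)=\sum_n a_n\l^n/n!$, and extend this notation to all $a\in R$ by $(\p a)(\l)=-\l a(\l)$. The product of $\mathcal R$ is defined by
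\begin{equation}\label{series}
a(\l)\,b(\m)=(a_\l b)(\l+\m).
\end{equation}
The map $T:a_n\mapsto na_{n-1}$ is a derivation of $\mathcal R$. If $R$ is a Lie conformal algebra, then $\mathcal R$ is a Lie algebra. The map $a\mapsto a(\l)$ is injective, so we may identify $R$ with a $\C[\l]$-submodule of $\mathcal R[[\l]]$.

For $\hbar\in\C$, let $\W_\hbar$ be the unital associative algebra with generators $t,x$ and relation $[t,x]=\hbar$. Thus $\W_0=\C[t,x]$, and $\W_1$ is the Weyl algebra, which is simple. We have
\[
e^{\l t}f(x)\cdot e^{\m t}g(x)=e^{(\l+\m)t}f(x-\hbar\m)g(x).
\]
Hence the series $e^{\l t}f(\l,x)$, with $f\in\C[\l,x]$, form an associative conformal algebra $A_\hbar\cong\C[\p,x]$ whose annihilation algebra is $\W_\hbar$. The algebra $gc_N$ is $gl_N\otimes A_1$ with the commutator bracket. It is simple. In its annihilation algebra,
\begin{equation}\label{gc}
[X\otimes a,Y\otimes b]=\tfrac12[X,Y]\otimes(ab+ba)+\tfrac12(X\bullet Y)\otimes(ab-ba)+\tfrac1N\tr(XY)\,I\otimes[a,b],
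\end{equation}
where $X\bullet Y=XY+YX-\frac2N\tr(XY)I$.

The anti-involution $*$ of $\W_\hbar$ with $t^*=t$ and $x^*=-x$ preserves $A_\hbar$. Let $A_\hbar^\pm$ be its eigenspaces. Let $\sigma$ be the adjoint map for a nondegenerate symmetric or skew form on $\C^N$, and put
\[
\g=\{X\mid X^\sigma=-X\},\qquad S=\{X\mid X^\sigma=X,\ \tr X=0\}.
\]
The elements of $gc_N$ which are skew for $\sigma\otimes*$ form the subalgebra
\[
\g\otimes A_1^+\ \oplus\ S\otimes A_1^-\ \oplus\ I\otimes A_1^-.
\]
This is $oc_N$ if the form is symmetric, and $spc_N$ if it is skew \cite{BKL}.

Let $L$ be one of $gc_N$, $oc_N$, $spc_N$. We denote by $\Lambda$ its scalar part, so $\Lambda=A_1$ for $gc_N$ and $\Lambda=A_1^-$ otherwise. Put
\begin{equation}\label{mm}
\mm=sl_N[x]\ \mbox{ for }gc_N,\qquad
\mm=\g\otimes\C[x^2]\oplus S\otimes x\C[x^2]\ \mbox{ for }oc_N,\ spc_N.
\end{equation}
The commutator in $\W_1$ lowers the degree in $x$ by one, and induces the Poisson bracket with $\{t,x\}=1$. By \eqref{gc}, both filtrations of Section 1 are therefore compatible with the bracket, and their graded algebras are as follows.

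The algebra $\gr L$ is the direct sum of $\Cur\mm$ and a central ideal $\gr\Lambda$. The algebra $\grr L$ is a semidirect sum $\B\ltimes\Cur\mm$. Here $\B$ has a basis $J_n=x^{n+1}I$, with $J_n$ of degree $n$, where $n\ge-1$ for $gc_N$, and $n\ge0$ is even otherwise. We have
\[
[{J_m}_\l J_n]=\big((m+n+2)\l+(m+1)\p\big)J_{m+n}.
\]
The series $J_n(\l)$ acts on the coefficient ring $\C[t,x]$ as $H_{x^{n+1}}$, where
\begin{equation}\label{ham}
H_f(\l)=e^{\l t}(\l f\p_x-f_x\p_t)\qquad\mbox{for }f\in\C[\l,x].
\end{equation}
For $gc_N$, the algebra $\B$ is the algebra called $\gr gc_1$ in \cite{SY}.

\begin{rema}\label{exam}\rm
(1) For $g\in gc_N$ we have $[I_\l\, g]=g(\p+\l,x)-g(\p+\l,x-\l)$, which is divisible by $\l$. So we can adjoin to $gc_N$ an element $\Theta=\p^{-1}I$ with
\[
\p\Theta=I,\qquad[\Theta_\l\, g]=-\l^{-1}[I_\l\, g],\qquad[\Theta_\l\Theta]=0.
\]
The resulting free $\C[\p]$-module $\hgc_N=gc_N\oplus\C\Theta$ is a Lie conformal algebra, because the axioms hold after $\p$ is applied to each argument. It contains $gc_N$ as a proper ideal. Giving $\Theta$ degree $0$ extends the standard filtration, and $\gr\hgc_N\cong\gr gc_N$.

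(2) Let $\h$ be any Lie algebra of dimension $r$. Give the elements of a basis the degrees $r,\dots,2r-1$. Let $G_\h$ be the direct sum of $\Cur sl_N[x]$, $\Cur\h$, and one free central generator in each remaining degree $n\ge0$. Then $\gr G_\h\cong\gr gc_N$. If $\h$ is solvable with zero centre, then $\Cur\h$ is the largest solvable ideal of the quotient of $G_\h$ by its centre, so $G_\h$ determines $\h$. This gives uncountably many nonisomorphic algebras, already for $r=3$.
\end{rema}

\sect{Some coordinate algebras}

In this section $\mm$ is one of the following Lie algebras, graded by the degree in $x$:
\begin{itemize}
\item[(U)] $\mm=\g[x]$, where $\g$ is any finite-dimensional simple Lie algebra;
\item[(T)] the algebra \eqref{mm} attached to $oc_N$ or $spc_N$, with $N\ge5$.
\end{itemize}
In case (T), $\g$ is simple and $S$ is a nontrivial irreducible $\g$-module not isomorphic to $\g$. We fix a filtered Lie conformal algebra $G$ such that
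\begin{equation}\label{hyp}
\gr G=Z\ltimes\Cur\mm,\qquad[X_\l z]\big|_{\l=0}=0\quad\mbox{for }X\in\g,\ z\in Z,
\end{equation}
where $Z$ is any graded subalgebra whose components are free of finite rank. The algebras $\gr L$ and $\grr L$ in Theorems \ref{main} and \ref{osp} all have this form.

\begin{lemm}\label{dec}
There are filtered free $\C[\p]$-modules $A$ and $D$, with $\gr A=\C[\p,x]$ and $\gr D=Z$, such that $G=M\oplus D$, where
\[
M=\g\otimes A\ \mbox{ in case {\rm(U)}},\qquad
M=\g\otimes A^+\oplus S\otimes A^-,\ \ A=A^+\oplus A^-\ \mbox{ in case {\rm(T)}}.
\]
If $\one\in A^{(0)}$ corresponds to $1\in\C[\p,x]$, then the zero mode of $X\otimes\one$ acts on $M$ by the action of $X\in\g$ on the first factors, and it annihilates $D$.
\end{lemm}
\pf Let $P\subset G^{(0)}$ be the preimage of $\Cur\g$. Under the $0$-th product, $P/\p P$ is a finite-dimensional Lie algebra. It acts on $G$ by $\C[\p]$-linear derivations which preserve the filtration. It maps onto $\g$, so by Levi's theorem it contains a copy of $\g$.

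By \eqref{hyp}, each $G^{(n)}/G^{(n-1)}$ is a direct sum of $\g$-modules isomorphic to $\C$, $\g$ or $S$. Since $U(\g)$ is noetherian, every cyclic $\g$-submodule of $G$ has a finite filtration with finitely generated, hence finite-dimensional, quotients. Thus $G$ is completely reducible. Its isotypic decomposition is compatible with $\p$ and with the filtration, and has the stated form.

Finally, $P=\g\otimes\C[\p]\one\oplus D^{(-1)}$. Hence $\g\otimes\one$ is the only adjoint submodule of $P/\p P$, and it must be the chosen copy of $\g$.\qed

Let $\A,\M,\D$ be the spaces of modes of $A,M,D$. In case (T), let $*$ act as $\pm1$ on $A^\pm$. Let $(X|Y)$ be $\tr XY$ if $\g=sl_N$ or we are in case (T), and the Killing form otherwise. In case (U) with $\g$ not of type $A$, put $X\bullet Y=0$. Note that $X\bullet Y=0$ for $sl_2$ as well.

\begin{lemm}\label{form}
There are a $\l$-product on $A$, a pairing $\la\cdot_\l\cdot\ra:A\times A\to D[\l]$ and an action $\rho$ of $D$ on $A$, such that in the annihilation algebra of $G$
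\begin{equation}\label{br}
\begin{split}
[X\otimes a,Y\otimes b]&=\tfrac12[X,Y]\otimes(ab+ba)+\tfrac12(X\bullet Y)\otimes(ab-ba)+(X|Y)\la a,b\ra,\\
[d,X\otimes a]&=X\otimes d(a).
\end{split}
\end{equation}
The algebra $\A$ is unital and filtered, with $\gr\A=\C[t,x]$. It is commutative if $\bullet=0$, and has the anti-involution $*$ in case {\rm(T)}. The algebra $\D$ acts on $\A$ by derivations, which commute with $*$ in case {\rm(T)}. Moreover,
\begin{equation}\label{drop}
\la\A^{(m)},\A^{(n)}\ra\subset\D^{(m+n-1)}.
\end{equation}
\end{lemm}
\pf The $\l$-bracket is $\g$-equivariant. In case (U), ${\rm Hom}_\g(\g\otimes\g,\g)$ is spanned by $[X,Y]$ and $X\bullet Y$.

In case (T) we use the first fundamental theorem of invariant theory for $SO_N$ and $Sp_N$. An invariant bilinear form on two spaces chosen from $\g,S$ is a multiple of $\tr XY$. An invariant trilinear form on three such spaces is a multiple of $\tr XYW$, except that for $so_6$ there is also the polarized Pfaffian on $\g\times\g\times\g$. Give $\g$ the sign $+$ and $S$ the sign $-$. If $X,Y$ have signs $\epsilon,\epsilon'$, then $[X,Y]$ has sign $\epsilon\epsilon'$ and $X\bullet Y$ has sign $-\epsilon\epsilon'$. Since $N\ge5$, neither operation vanishes on any pair of these spaces.

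Apart from $so_6$, we conclude in both cases that
\[
[X\otimes a,Y\otimes b]=[X,Y]\otimes(a\circ b)+(X\bullet Y)\otimes(a\diamond b)+(X|Y)\la a,b\ra,
\]
where $\circ$ is symmetric, $\diamond$ and $\la\,,\ra$ are skew, and we put $\diamond=0$ if $\bullet=0$. Comparison with $\gr G$ shows that $\circ$ induces the usual product on $\gr\A=\C[t,x]$, that $\diamond$ induces zero, and that \eqref{drop} holds.

For $so_6$ there may be a further term $\pi(X,Y)\otimes m(a,b)$ for $X,Y\in\g$, where $\pi$ is dual to the Pfaffian. In an orthonormal basis take
\[
X=E_{12}-E_{21},\qquad Y=E_{34}-E_{43},\qquad W=E_{55}-E_{66}\in S.
\]
For $0\ne c\in\A^-$, both $X\otimes a$ and $Y\otimes b$ commute with $W\otimes c$. Hence so does their bracket $\pi(X,Y)\otimes m(a,b)$. Now $\pi(X,Y)$ is a nonzero multiple of $E_{56}-E_{65}$, which does not commute with $W$. Thus $m(a,b)\circ c=0$. As $\gr\A$ is a domain, $m=0$.

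Put $ab=a\circ b+a\diamond b$. This gives the first formula of \eqref{br}, and the second follows from Schur's lemma. The sign rule above gives $(ab)^*=b^*a^*$. By Lemma \ref{dec}, the zero mode of $\one$ is a unit. The Jacobi identity for $d$, $X\otimes a$, $Y\otimes b$ shows that $d$ is a derivation of $\circ$ and of $\diamond$.\qed

Since $\A^{(-1)}=0$, we have $\A^{(0)}=\C[t]$ and $\one(\l)=e^{\l t}$. Choose $\xi\in A^{(1)}$ with leading term $x$, taking $\xi\in A^-$ in case (T). We write $x$ also for its zero mode $\xi_0\in\A$. Then $t,x$ generate $\A$ as a unital algebra, and $Tt=1$, $Tx=0$. As $T$ induces $\p_t$ on $\gr\A$,
\begin{equation}\label{kerT}
\ker T\cap\A^{(0)}=\C,\qquad\ker T\cap\A^{(1)}=\C+\C x.
\end{equation}
We write $(a,b,c)=(ab)c-a(bc)$.

\begin{lemm}\label{ident}
\begin{enumerate}
\item[\rm(1)] The action of $\la a,b\ra$ on $\A$ is expressed through the product of $\A$ by formulas which depend only on $\mm$.
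\item[\rm(2)] If $\g=sl_2$, then $\A$ is a Jordan algebra and $\la a,b\ra(c)=2\big(a(bc)-b(ac)\big)$.
\item[\rm(3)] In all other cases $\A$ is associative.
\end{enumerate}
\end{lemm}
\pf (1) Consider the $\M$-component of the Jacobi identity for $X\otimes a$, $X\otimes b$, $W\otimes c$, where $(X|X)\ne0$, $W\ne0$ and $(X|W)=0$. In case (T) we can choose $X$ and $W$ with any prescribed signs. The only term involving the pairing is $(X|X)\,W\otimes\la a,b\ra(c)$, and all other terms are built from the product. This proves (1).

(2) In $sl_2$ we have $[[X,Y],W]=2(Y|W)X-2(X|W)Y$, and the computation in (1) gives the stated formula. Whenever $\A$ is commutative, the $\D$-component of the Jacobi identity for $X,Y,W\in\g$ gives
\begin{equation}\label{cyc}
\la ab,c\ra+\la bc,a\ra+\la ca,b\ra=0,
\end{equation}
where $a,b,c\in\A^+$ in case (T). Thus $\la a^2,a\ra=0$, so $a^2(ac)=a(a^2c)$. This is the Jordan identity.

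(3) We distinguish three cases.

\smallskip
\noindent{\bf Case 1.} Type (U), with $\g$ not of type $A$.

The rank is at least $2$, so in (1) we can take $X,W$ in a Cartan subalgebra. This gives $\la a,b\ra(c)=0$. Now take $X$ in the Cartan subalgebra and a root vector $W$ with $[X,W]=W$. The same identity becomes $(bc)a=(ca)b$. As $\A$ is commutative, it is associative.

\smallskip
\noindent{\bf Case 2.} Type (U) with $\g=sl_N$, $N\ge3$, or type (T) with $\g=sp_N$.

Let $i,j\in\{1,2,3\}$ be distinct. For $sl_N$ put $F_{ij}(a)=E_{ij}\otimes a$. For $sp_N$ put $F_{ij}(a)=E_{ij}\otimes a-E_{ij}^\sigma\otimes a^*$, where the $E_{ij}$ are matrix units of a Lagrangian subspace, extended by zero on a complementary Lagrangian subspace. This is possible since $N\ge6$. By \eqref{br},
\[
[F_{ij}(a),F_{jk}(b)]=F_{ik}(ab)\ \ (i\ne k),\qquad[F_{ij}(a),F_{kl}(b)]=0\ \ (j\ne k,\ i\ne l).
\]
Let $h=[F_{12}(a),F_{21}(b)]$. Then $[h,F_{13}(c)]=F_{13}(a(bc))$ and $[h,F_{32}(c')]=F_{32}((c'b)a)$. Applying $\ad h$ to $F_{12}(cc')=[F_{13}(c),F_{32}(c')]$, we see that
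\[
\Phi(c,c')=(a(bc))c'+c((c'b)a)
\]
depends only on $a$, $b$ and $cc'$. The equality $\Phi(c,1)=\Phi(1,c)$ says that $(a,b,c)=-(c,b,a)$. For $b=1$, the equality $\Phi(c,c')=\Phi(cc',1)$ says that $(a,c,c')=(c,c',a)$. So the associator is alternating. By Artin's theorem \cite[Theorem 3.1]{Sc}, an alternative algebra generated by two elements is associative. Hence $\A$ is associative.

\smallskip
\noindent{\bf Case 3.} Type (T) with $\g=so_N$.

In an orthonormal basis put $F_{ij}(a)=E_{ij}\otimes a-E_{ji}\otimes a^*$. By \eqref{br}, $[F_{ij}(a),F_{jk}(b)]=F_{ik}(ab)$ for distinct $i,j,k$, and $[F_{12}(a),F_{34}(c)]=0$. The Jacobi identity for $F_{12}(a)$, $F_{23}(b)$, $F_{34}(c)$ gives $(ab)c=a(bc)$.\qed

\begin{lemm}\label{coord}
For a suitable choice of $\xi$, one of the following holds.
\begin{enumerate}
\item[\rm(i)] $\A=\W_0$ and $A=A_0$.
\item[\rm(ii)] $\A=\W_1$ and $A=A_1$, where the product is symmetrized if $\g=sl_2$. In case {\rm(U)} this requires $\g=sl_N$.
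\item[\rm(iii)] $\g=sl_2$ and $A\cong A_1^+$ with the symmetrized product. In this case $(t,t,x)\ne0$, and $\A$ has no derivation $\delta$ with $\delta t=0$ and $\delta x=1$.
\end{enumerate}
In {\rm(i)} and {\rm(ii)}, the elements $t,x$, the filtration and, in case {\rm(T)}, the map $*$ are the usual ones.
\end{lemm}
\pf We first determine $\A$. Suppose that it is associative. Then $[t,x]$ lies in $\A^{(0)}$ and is killed by $T$, so it is a constant $\hbar$. The homomorphism $\W_\hbar\to\A$ is bijective on associated graded algebras, hence bijective. After rescaling $\xi$ we have $\hbar=0$ or $1$.

Now let $\g=sl_2$. The Shirshov--Cohn theorem \cite[Chapter I]{J} states that a unital Jordan algebra generated by two elements is special. So $\A$ lies in a unital associative algebra $U$ generated by $t,x$, and the product of $\A$ is $\frac12(ab+ba)$. In the rest of this proof, products and commutators without further comment are taken in $U$.

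Put $s=[t,x]$. The associator of $\A$ is $(a,b,c)=\frac14[b,[a,c]]$, and $aba$ is a Jordan polynomial in $a,b$. Therefore the elements
\begin{equation}\label{Q}
[t,s]=4(t,t,x),\qquad[x,s]=4(t,x,x),\qquad s^2=t(xtx)+(xtx)t-tx^2t-xt^2x
\end{equation}
are Jordan polynomials in $t,x$. They have degrees $1,2,2$ in $x$ and vanish in commutative associative algebras, so they lie in $\A^{(0)},\A^{(1)},\A^{(1)}$ respectively. They are unchanged when a constant is added to $t$, so $T$ kills them. By \eqref{kerT},
\[
[t,s]=\alpha,\qquad[x,s]=\beta x+\beta',\qquad s^2=\gamma x+\gamma'
\]
for some constants.

If $s=0$, then $\A$ is associative, so assume $s\ne0$. We have
\[
\beta s=[t,[x,s]]=[x,[t,s]]=0,
\]
so $\beta=0$. Next, $0=[x,s^2]=2\beta's$ gives $\beta'=0$. Finally, $\gamma s=[t,s^2]=2\alpha s$ gives $\gamma=2\alpha$. There are three possibilities.

If $\alpha=\gamma'=0$, then $s$ is central and $s^2=0$. Thus $[U,[U,U]]\subset s^2U=0$. So $\A$ is commutative and associative, and $\A=\W_0$.

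If $\alpha=0\ne\gamma'$, then $s$ is central, and $U/(s-\hbar)U\ne0$ for one of the square roots $\hbar$ of $\gamma'$. This quotient is $\W_\hbar$, since $\W_\hbar$ is simple. The resulting Jordan homomorphism $\A\to\W_\hbar$ is bijective on associated graded algebras. After rescaling we are in case (ii).

If $\alpha\ne0$, put $y=s/\alpha$. Then $[t,y]=1$ and $x=(\alpha^2y^2-\gamma')/2\alpha$, so $U$ is the Weyl algebra on $t,y$. Replacing $\xi$ by a combination of $\xi$ and $\one$, we may assume $x=y^2$. The Jordan monomials in $t,y^2$ are symmetric and have all the leading terms $t^my^{2n}$. So $\A$ is the space of symmetric elements of the Weyl algebra. In this case $(t,t,x)\ne0$, and $s^2=4x$. A derivation with $\delta t=0$ and $\delta x=1$ would kill the Jordan polynomial $s^2$, because $s$ is unchanged when a constant is added to $x$. Hence no such derivation exists.

It remains to recover $A$ from $\A$. Let $\ell$ be left multiplication by $x$ in $\A$. By \eqref{series}, the series $\ell^n(e^{\l t})$, $n\ge0$, belong to $A$. Their leading terms are $x^n$, so they form a $\C[\p]$-basis of $A$. The same series form a basis of $A_0$, $A_1$ or $A_1^+$ respectively.\qed

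Let $C=\ker\rho$. It is an ideal of $G$ which commutes with $M$. Let $K$ be the sum of $M$ and the $\C[\p]$-span of the coefficients of $\la A_\l A\ra$. This is the subalgebra generated by $M$, and it is an ideal because $[D_\l M]\subset M[\l]$. Now we can state the main result of this section.

\begin{theo}\label{core}
Let $G$ satisfy \eqref{hyp}. Then the ideal $K$ is a central extension of one of the following algebras:
\[
\Cur\mm;\qquad gc_N\ \ (\mm=sl_N[x]);\qquad spc_2\ \ (\mm=sl_2[x]);\qquad oc_N\mbox{ or }spc_N\ \ (\mbox{case {\rm(T)}}).
\]
The first occurs exactly in case {\rm(i)} of Lemma {\rm\ref{coord}}. If $G$ is simple, it is isomorphic to one of the others.
\end{theo}
\pf The ideal $K\cap C$ is central in $K$. In case (i), the algebra $\Cur\mm$ has a bracket of the form \eqref{br} with the same coordinate algebra and zero pairing. By Lemma \ref{ident}(1), the pairing of $G$ takes values in $C$. Hence $K/(K\cap C)\cong\Cur\mm$.

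In case (ii) let $L$ be $gc_N$, $oc_N$ or $spc_N$, according to $\mm$. In case (iii) let $L=spc_2$. Comparing \eqref{br} with \eqref{gc}, we obtain in the same way
\begin{equation}\label{inner}
\rho\la a,b\ra=\tfrac1N\,\ad[a,b].
\end{equation}
If $a\in A_1$ has leading term $x^{n+1}$, then the coefficient of $\l$ in $[\one_\l a]$ has leading term $(n+1)x^n$. Letting $a$ run over $A_1$ for $gc_N$, and over $A_1^+$ otherwise, we thus obtain a basis of $\Lambda$. Also, $\Lambda$ acts faithfully on $A$, because $\ad(e^{\l t}f)$ sends $t$ to $-e^{\l t}f_x$ and $x$ to $\l e^{\l t}f$. (In case (iii) the first formula suffices, since $\Lambda=A_1^-$.) Hence $K/(K\cap C)\cong L$.

If $G$ is simple, then $G=K$ and $K\cap C=0$. As $\Cur\mm$ is not simple, the last assertion follows.\qed

\begin{rema}\label{small}\rm
The algebra $spc_2=sl_2\otimes A_1^+\oplus A_1^-$ does occur in Theorem \ref{core}: give degree $n$ to the generators with leading terms $x^{2n}X$ and $x^{2n+1}I$.

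On the other hand, filter $gc_2$ by giving $x^nX$, $X\in sl_2$, the degree $2n$, and $x^nI$ the degree $2n+1$. By \eqref{gc}, the associated graded algebra is $\gr spc_2$. The algebra $gc_2$ is simple. It is not isomorphic to $spc_2$, because its annihilation algebra has nonzero centre and that of $spc_2$ does not. So Theorem \ref{osp}(1) fails for $spc_2$.
\end{rema}

\sect{Proof of parts (1) and (2) of Theorems \ref{main} and \ref{osp}}

Let $L$ be as in either theorem, and let $\gr G$ be $\gr L$ or $\grr L$. We keep the notation of Section 3. For $d\in D$, the series of derivations $d(\l)$ is determined by its values on $t$ and $x$. In cases (i) and (ii) of Lemma \ref{coord}, these values have the form
\begin{equation}\label{uv}
d(\l)t=e^{\l t}u,\qquad d(\l)x=e^{\l t}v,\qquad u,v\in\C[\l,x].
\end{equation}
Indeed, $d(\l)x=(d_\l\xi)(\l)$. Also $d(\l)e^{\m t}=e^{(\l+\m)t}p(\l,\m,x)$ for a polynomial $p$. This polynomial vanishes at $\m=0$ since $d(\l)1=0$, and $u$ is the coefficient of $\m$ in it.

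We shall twice use the following observation:
\begin{equation}\label{solve}
\l u+v_x=0\quad\Longrightarrow\quad u=-f_x,\ \ v=\l f+r\quad\mbox{for some }f\in\C[\l,x],\ r\in\C.
\end{equation}
To see this, choose $f$ with $f_x=-u$. Then $v-\l f\in\C[\l]$, and we can adjust $f$ by a polynomial in $\l$.

\begin{lemm}\label{der}
In case {\rm(ii)} of Lemma {\rm\ref{coord}}, $G/C$ is isomorphic to $gc_N$ or $\hgc_N$ if $L=gc_N$, and to $L$ otherwise. The algebra $\hgc_N$ occurs exactly when $\ad\Theta\in\rho(D)$.
\end{lemm}
\pf Applying $d(\l)$ to $[t,x]=1$ gives
\[
[d(\l)t,x]+[t,d(\l)x]=0.
\]
For $N=2$ we only know that $d(\l)$ consists of Jordan derivations. We then apply it to the relation $[t,x]^2=1$, which is a Jordan relation by \eqref{Q}, and obtain twice the same equation.

By \eqref{uv}, this equation is $\l u+v_x=0$. By \eqref{solve},
\[
d(\l)=\ad\big(e^{\l t}(f+r/\l)\big),
\]
so $\rho(D)\subset\ad(A_1\oplus\C\Theta)$. In case (T), $d(\l)$ commutes with $*$, so the series $e^{\l t}(f+r/\l)$ is skew. As $e^{\l t}/\l$ is symmetric, this means that $r=0$ and $e^{\l t}f\in A_1^-$. On the other hand, $\rho(D)\supset\ad\Lambda$ by the proof of Theorem \ref{core}. The bracket of $G/C=M\oplus\rho(D)$ is given by \eqref{br} and \eqref{inner}, and the lemma follows.\qed

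\noindent{\it Proof of Theorems \ref{main}(1) and \ref{osp}(1).~} Here $Z$ is central in $\gr G$, so $\D^{(0)}$ maps $\A^{(0)}$ into $\A^{(-1)}=0$. By \eqref{drop}, $\la t,x\ra(t)=0$. For $\g=sl_2$ this says that $(t,t,x)=0$, by Lemma \ref{ident}(2). So case (iii) of Lemma \ref{coord} does not occur.

In case (i), $K$ is a central extension of $\Cur\mm$, and $G$ is not simple, by Theorem \ref{core}.

In case (ii), let $\Lambda^{(n)}$ be the part of $\Lambda$ of degree at most $n$ in $x$. For $a\in A^{(n+1)}$, the coefficients of $\la\one_\l a\ra$ lie in $D^{(n)}$ by \eqref{drop}. Hence the proof of Theorem \ref{core} gives
\[
\rho(D^{(n)})\supset\ad\Lambda^{(n)}.
\]
But $D^{(n)}$ and $\ad\Lambda^{(n)}$ are free of the same finite rank, since $\gr D\cong\gr\Lambda$. So the kernel of $\rho$ on $D^{(n)}$ has rank zero, and is therefore zero. Thus $C=0$, and Lemma \ref{der} completes the proof.\qed

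From now on, in this section, $\gr G=\grr L$, so that $\gr D=\B$. The map $f\mapsto H_f$ of \eqref{ham} is injective. Hence an element of $D^{(n)}\setminus D^{(n-1)}$ acts on the filtered algebra $\A$ with degree exactly $n$. In particular $C=0$, and we identify $D$ with $\rho(D)$.

Choose a basis $d_n$ of $D$ lifting the basis $J_n$ of $\B$. For $L=gc_N$, the equality $\A^{(-1)}=0$ gives
\begin{equation}\label{d-1}
d_{-1}(\l)t=0,\qquad d_{-1}(\l)x=\l e^{\l t}.
\end{equation}
Let $\HH$ be the algebra of all $H_f$, where $f$ is required to be odd in $x$ in case (T). Let $\HH^{(n)}$ be its part with $\deg_xf\le n+1$.

\begin{lemm}\label{hamil}
In case {\rm(i)} of Lemma {\rm\ref{coord}}, $D^{(n)}=\HH^{(n)}$ for all $n$.
\end{lemm}
\pf By \eqref{uv}, the elements of $D$ are series of vector fields $e^{\l t}(u\p_t+v\p_x)$. Such a series has degree $\max(\deg_xu,\deg_xv-1)$, and $d_n-H_{x^{n+1}}$ has degree less than $n$. In case (T), $u$ is even and $v$ is odd in $x$. Put $R(\l)=e^{\l t}\p_x$. Then
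\begin{equation}\label{R}
H_1=\l R,\qquad[H_x(\l),R(\m)]=-(\l+\m)R(\l+\m),\qquad[R(\l),R(\m)]=0.
\end{equation}
We use induction on $n$. The assertion for $n<0$ follows from \eqref{d-1}.

Let $n=0$. In case (T), parity forces $d_0=H_x$. In case (U), after subtracting a multiple of $d_{-1}$, we have $d_0=H_x+rR$ with $r\in\C$. By \eqref{R},
\[
[d_0(\l),d_0(\m)]=(\l-\m)H_x(\l+\m).
\]
Hence $H_x\in D$, and so $rR\in D^{(-1)}=\C[\l]H_1$. Thus $r=0$.

Let $n\ge1$, with $n$ even in case (T). The bracket of $\B$ and the inductive hypothesis give
\begin{equation}\label{cong}
[H_x(\l),d_n(\m)]\equiv\big((n+1)\l-\m\big)d_n(\l+\m),
\end{equation}
modulo $\C[\l,\m]$-linear combinations of the series $H_{x^k}(\l+\m)$. All $H_f$ have divergence zero, so we can write
\[
{\rm div}\,d_n(\m)=e^{\m t}\sum_{k<n}w_k(\m)x^k
\]
with polynomials $w_k$. Taking divergences in \eqref{cong}, we obtain
\[
(k\l-\m)w_k(\m)=\big((n+1)\l-\m\big)w_k(\l+\m).
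\]
Setting $\m=(n+1)\l$ gives $w_k=0$. So $d_n$ has divergence zero, and $d_n=H_f+rR$ by \eqref{solve}.

In case (T), parity shows that $r=0$ and that $f$ is odd. In case (U), \eqref{R} and \eqref{cong} give $r((n+1)\l-\m)R(\l+\m)\equiv0$. This means that $\l+\m$ divides $r((n+1)\l-\m)$, so again $r=0$. Since $f$ has leading term $x^{n+1}$, we get $D^{(n)}=\HH^{(n)}$.\qed

\noindent{\it Proof of Theorems \ref{main}(2) and \ref{osp}(2).~} For $L=gc_N$, the coefficient of $\l$ in $d_{-1}(\l)$ is a derivation with $t\mapsto0$ and $x\mapsto1$. So case (iii) of Lemma \ref{coord} does not occur.

Consider case (ii). The series $\ad\Theta(\l)$ has degree $-1$ and sends $x$ to $-e^{\l t}$. By \eqref{d-1} it does not lie in $D^{(-1)}$, hence not in $D$. As $C=0$, Lemma \ref{der} gives $G\cong L$.

In case (i) the pairing takes values in $C=0$. By Lemma \ref{hamil}, $G=\HH\ltimes\Cur\mm\cong\grr L$.\qed

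\sect{Proof of part (3) of Theorems \ref{main} and \ref{osp}}

Let $\varphi:G\to gc_r$ be a homomorphism. Denote the generators of the Weyl algebra in the target by $\tau,y$, so that $[\tau,y]=1$. For $u\in G$ write
\[
\varphi(u)(\l)=e^{\l\tau}(\bar u+\l\tilde u+\cdots),\qquad\bar u,\tilde u\in gl_r(\C[y]).
\]
The induced map of annihilation algebras sends $u_0$ to $\bar u$ and $u_1$ to $\tau\bar u+\tilde u$. Hence, with a prime denoting $d/dy$,
\begin{equation}\label{modes}
\varphi[u_1,v_0]=\bar v'\bar u+[\tilde u,\bar v]\qquad\mbox{if }[\bar u,\bar v]=0.
\end{equation}
Note also that if $\bar u=0$, then $\varphi$ kills $[u_\l v]|_{\l=0}$ for all $v$. Let $\F$ be an algebraic closure of $\C(y)$. The derivation $d/dy$ extends to $\F$.

\begin{lemm}\label{hat}
If $G=\hgc_N$ with $N\ge2$, then $\varphi$ is not injective.
\end{lemm}
\pf Since $I=\p\Theta$, we have $\bar I=0$. Fix $0\ne X\in sl_N$, and let $B_k=\bar u$ for $u=x^kX$. From $[t,x^k]=kx^{k-1}$ and \eqref{modes} we obtain $[\tilde I,B_k]=kB_{k-1}$. The matrices $B_k$ are linearly dependent over $\F$. Applying a suitable power of $\ad\tilde I$ to a dependence gives $B_0=0$. So $\varphi$ kills $[X,Y]$ for all $Y\in sl_N$.\qed

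\begin{lemm}\label{cur}
If $G$ satisfies \eqref{hyp} and case {\rm(i)} of Lemma {\rm\ref{coord}} holds, then $\varphi$ is not injective.
\end{lemm}
\pf Put $\omega=x$ in case (U) and $\omega=x^2$ in case (T). For $X\in\g$ and $f\in\C[\omega]$, let $X[f]\in M$ be the element with series $X\otimes e^{\l t}f$. Identity \eqref{cyc} gives $\la f,\omega^k\ra=k\la f\omega^{k-1},\omega\ra$. Taking $f=1$ and using $\la1,\cdot\ra=0$, we see that the pairing vanishes on $\C[\omega]$. Hence $X\otimes f\mapsto\overline{X[f]}$ is a representation of $\g[\omega]$ on $\F^r$. By invariance, its trace form is
\[
\tr\big(\overline{X[f]}\ \overline{Y[g]}\big)=(X|Y)\,\beta(fg)
\]
for some linear map $\beta:\C[\omega]\to\C[y]$.

We claim that $\beta$ takes constant values. Let $X$ be a coroot, and put $h=X[1]$ and $v=X[f]$. Then $[h_\l v]$ vanishes at $\l=0$, and its coefficients lie in $K\cap C$. Let $z$ be the coefficient of $\l$. Then $[h_1,v_0]=z_0$, and $z$ commutes with $h$ and $v$. So the matrices $\bar h,\bar v,\bar z$ commute, and \eqref{modes} gives
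\begin{equation}\label{two}
\bar v'\bar h-\bar z\in[gl_r(\F),\bar v],\qquad\bar v'\bar z\in[gl_r(\F),\bar v].
\end{equation}

Conjugate the three matrices simultaneously to upper triangular form over $\F$. The derivative of the conjugate of $\bar v$ differs from the conjugate of $\bar v'$ by a commutator with the conjugate of $\bar v$. Since the three matrices commute, \eqref{two} remains true. Let $\eta_i,\nu_i,\zeta_i$ be the diagonal entries of $\bar h,\bar v,\bar z$. Multiply \eqref{two} by $w(\bar h,\bar v,\bar z)$, where $w$ is any polynomial over $\F$, and take traces. We get
\[
\sum_iw(\eta_i,\nu_i,\zeta_i)(\nu_i'\eta_i-\zeta_i)=0,\qquad\sum_iw(\eta_i,\nu_i,\zeta_i)\,\nu_i'\zeta_i=0.
\]
Choose $w$ to be $1$ on one of the triples $(\eta_i,\nu_i,\zeta_i)$ and $0$ on all different ones. This gives $\nu_i'\eta_i=\zeta_i$ and $\nu_i'\zeta_i=0$, and hence $\eta_i\nu_i'=0$. The $\eta_i$ are integers, because $X$ is a coroot. So $\tr(\bar h\bar v)=\sum_i\eta_i\nu_i$ has zero derivative, which proves the claim.

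The matrices $\overline{X[\omega^j]}$ are linearly dependent over $\F$. Hence so are the rows of the infinite matrix $\big(\beta(\omega^{j+k})\big)_{j,k\ge0}$. Its entries lie in $\C$, so its rows are dependent over $\C$. Thus $\beta(p\,\C[\omega])=0$ for some nonzero $p\in\C[\omega]$. By Cartan's criterion, the image of $\g\otimes p\,\C[\omega]$ in $gl_r(\F)$ is solvable. Therefore $\overline{X[q]}=0$ for some power $q$ of $p$ and all $X\in\g$. It follows that $\varphi$ kills $[X[q]_{\,\l\,}Y[1]]\big|_{\l=0}$. The $M$-component of this element is $[X,Y][q]$, which is nonzero whenever $[X,Y]\ne0$.\qed

\noindent{\it Proof of Theorems \ref{main}(3) and \ref{osp}(3).~} By Section 4, if $G\not\cong L$, then either $G\cong\hgc_N$ or case (i) of Lemma \ref{coord} holds. By Lemmas \ref{hat} and \ref{cur}, $G$ then does not embed into any $gc_r$.

Finally, let $V$ be a finite module over $\grr gc_N=\B\ltimes\Cur sl_N[x]$. By \cite[Theorem 1.1(2)]{SY}, $\B$ acts trivially on every finite module, in particular on $V$. Since
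\[
[{J_{-1}}_{\,\l\,}x^{n+1}X]=(n+1)\l\,x^nX\qquad\mbox{for }X\in sl_N,
\]
the ideal generated by $\B$ is the whole algebra. Hence the action on $V$ is trivial.\qed

\end{document}
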